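\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\mc}{\mathcal C}
\newcommand{\ml}{\mathcal L}
\newcommand{\mf}{\mathcal F}
\newcommand{\intr}{\int_{\R^3}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of local well-posedness for Vlasov/Navier--Stokes equations]{A short proof of local well-posedness for Vlasov/Navier--Stokes equations with degenerate viscosities and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Jung on local-in-time regular solutions to the Vlasov/Navier--Stokes system with degenerate viscosities, vacuum, and a density-dependent drag force. The hypotheses and the solution class are unchanged. We rewrite the momentum equation so that the pressure, the drag, and the lower-order viscous terms form a single source. The fluid estimates then follow from one integration-by-parts inequality, and the solution is obtained by one approximation of the nonlinear system. No linearized problem, artificial viscosity, or iteration is needed.
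\end{abstract}

\maketitle
\tableofcontents

%
%
\section{Introduction}

This note concerns a cloud of particles, with distribution function $f(x,\xi,t)$, carried by a compressible viscous fluid with density $\rho(x,t)$ and velocity $u(x,t)$, where $x,\xi\in\R^3$. The equations are
\begin{equation}\label{main_sys}
\begin{aligned}
&\pa_t f+\xi\cdot\nabla f+\nabla_\xi\cdot\big(\rho^m(u-\xi)f\big)=0,\\
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma-\nabla\cdot\big(\rho^\delta S(\nabla u)\big)=-\rho^m\intr(u-\xi)f\,d\xi,
\end{aligned}
\end{equation}
where $\nabla=\nabla_x$, the exponents $m,\gamma,\delta$ exceed $1$, and
\[
S(M):=\alpha(M+M^T)+\beta(\tr M)\mathbb I_3,\qquad \alpha>0,\quad 2\alpha+3\beta\ge0.
\]
We prescribe initial data $(f_0,\rho_0,u_0)$ and the far-field state $(0,\rho_\infty,0)$ with $\rho_\infty\ge0$. The density is allowed to vanish, and the viscosity vanishes with it.

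For the fluid alone, the local theory is due to Li, Pan, and Zhu \cite{LPZ19}. They work with $n=\rho^{(\delta-1)/2}$ and use the weighted dissipation $n\nabla^4u$ to compensate for the derivative lost in the continuity equation. They linearize the system, add an artificial viscosity, remove it by uniform estimates, and then iterate. The same scheme is followed in \cite{LY24}. On the kinetic side, a density-dependent drag produces a growth in $\xi$ when the equation is differentiated in $x$. This is harmless for compactly supported data \cite{BD06}. Choi and Jung \cite{CJ} found that a Gaussian weight creates a dissipation which absorbs the growth; see also \cite{CJ_BGK}. Combining this with the scheme of \cite{LPZ19}, they proved Theorem \ref{main_thm} below. A multiphasic approach to compressible Vlasov/Navier--Stokes systems, in other function spaces, is developed in \cite{BEH26}. We know of no proof of Theorem \ref{main_thm} besides the original one, and our purpose is to give a simpler one.

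Let us fix the notation. We write $z=(x,\xi)$ and $\nu_p(z):=(1+|z|^2)^{p/2}e^{|\xi|^2}$, and define the spaces $H^{k,p}_\nu$ and $L^{2,p}_\nu:=H^{0,p}_\nu$ by
\[
\|f\|_{H^{k,p}_\nu}^2:=\sum_{|\kappa|\le k}\int_{\R^6}\nu_p|\pa_z^\kappa f|^2\,dz.
\]
On $H^k=H^k(\R^3)$ we use the inner product $(g,h)_k:=\sum_{|\kappa|\le k}\intr\pa^\kappa g\cdot\pa^\kappa h\,dx$ and its norm $\|\cdot\|_k$. By Plancherel's theorem, $(\cdot,\cdot)_k$ also defines a continuous pairing of $H^{k-1}$ with $H^{k+1}$. For matrices, $(\nabla u)_{ij}=\pa_ju_i$ and $(\nabla\cdot M)_i=\sum_j\pa_jM_{ij}$. The letter $C$ and the symbol $\ls$ refer to constants depending only on $\alpha,\beta,\gamma,\delta,m,p,\rho_\infty$, and on a bound $R$ once one has been fixed.

\begin{definition}[\cite{CJ}]\label{def_sol}
Let $T>0$ and $p\ge2$, and put $n:=\rho^{\frac{\delta-1}2}$, $n_\infty:=\rho_\infty^{\frac{\delta-1}2}$. We call $(f,\rho,u)$ a regular solution of \eqref{main_sys} on $[0,T]$ if
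\begin{enumerate}
\item[(i)] $f\in\mc([0,T];H^{2,p}_\nu)$ and $\pa_tf\in\mc([0,T];H^{1,p-2}_\nu)$;
\item[(ii)] $\rho\ge0$, $n-n_\infty\in\mc([0,T];H^3)$, and $\pa_tn\in\mc([0,T];H^2)$;
\item[(iii)] $u\in\mc([0,T];H^s)\cap L^\infty(0,T;H^3)$ for all $s<3$, $n\nabla^4u\in L^2(0,T;L^2)$, and $\pa_tu\in\mc([0,T];H^1)\cap L^2(0,T;H^2)$;
\item[(iv)] \eqref{main_sys} holds in the sense of distributions;
\item[(v)] $\pa_tf+\xi\cdot\nabla f=0$ and $\pa_tu+u\cdot\nabla u=0$ on the set where $\rho=0$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{CJ}}]\label{main_thm}
Let $p\ge2$ and
\begin{equation}\label{exps}
1<\delta\le\min\Big\{\frac{\gamma+1}2,\,3,\,\frac{2m+1}3\Big\}.
\end{equation}
If $f_0\in H^{2,p}_\nu$, $\rho_0\ge0$, and $U_0:=\big(\rho_0^{\frac{\delta-1}2}-n_\infty,u_0\big)\in H^3$, then for some $T^*>0$ the system \eqref{main_sys} has a unique regular solution on $[0,T^*]$ with these initial data. If $f_0\ge0$, then $f\ge0$.
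\end{theorem}

Our proof starts from the following form of the momentum equation:
\[
\pa_tu+u\cdot\nabla u=n\,\nabla\cdot A(n\nabla u)+nG.
\]
Here $A$ is a constant positive linear map on matrices. The simplification has three sources.
\begin{itemize}
\item The pressure, the drag, and the lower-order viscous terms are all contained in $G$. By \eqref{exps}, $G$ is a $\mc^2$ function of quantities bounded in $H^2$. The chain rule therefore handles all these terms at once.
\item The operators $n\pa_j$ and $u\cdot\nabla$ are skew-symmetric in $H^k$ up to bounded errors. This fact replaces the term-by-term estimates of \cite{CJ}. It gives existence when $k=3$ and uniqueness when $k=1$.
\item The resulting estimate holds for arbitrary functions, and uses neither an equation nor the sign of $n$. Hence it survives a Fourier truncation of the nonlinear system. This removes the linear theory, the artificial viscosity, the inductive bounds on time derivatives, and the Cauchy estimates for iterates.
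\end{itemize}

The variable $n$ and its weighted dissipation come from \cite{LPZ19}, and the mechanism of Lemma \ref{lem_f} comes from \cite{CJ}, but we use no result of either paper. Writing a degenerate operator through vector fields is an old idea \cite{Hor67}. The truncation is Friedrichs' method (see \cite{BCD11}), and we decouple the two phases by a time delay, as in Tonelli's method for ordinary differential equations. Apart from basic facts on Sobolev spaces, ordinary differential equations, and compactness, we quote only Friedrichs' commutator lemma and the Lions--Magenes embedding. Both are stated where they are used.

\begin{remark}
The paper \cite{CJ} also states a blow-up criterion, based on \cite{C17}, which plays no role in Theorem \ref{main_thm}. We do not prove that criterion; Section \ref{sec:blow} explains why.
\end{remark}

Section \ref{sec:est} contains the reformulation and all the estimates. Theorem \ref{main_thm} is proved in Section \ref{sec:ext}.

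%
%
\section{Estimates for the reformulated system}\label{sec:est}

\subsection{Reformulation}
Put $\theta:=2/(\delta-1)$, so that $\rho=n^\theta$ and $\rho^\delta=n^{\theta+2}$. Condition \eqref{exps} says that
\begin{equation}\label{exps2}
\theta(\gamma-1)-2\ge2,\qquad\theta\ge1,\qquad\theta(m-1)-1\ge2,\qquad\mbox{and hence}\quad m\theta\ge4.
\end{equation}
Let $A(M):=\alpha M+(\alpha+\beta)(\tr M)\mathbb I_3$. Then $\nabla\cdot A(\nabla u)=\nabla\cdot S(\nabla u)$, and $A(M):M\ge\alpha|M|^2$ because $\alpha+\beta>0$.

We write $U=(n-n_\infty,u)$, where $n$ may now have either sign, and define
\begin{align*}
G(U,f)&:=\big((\theta+2)S(\nabla u)-A(\nabla u)\big)\nabla n-\theta\gamma|n|^{\theta(\gamma-1)-2}\nabla n-|n|^{\theta(m-1)-1}\intr(u-\xi)f\,d\xi,\\
\ml_UV&:=-u\cdot\nabla V+\big(-\theta^{-1}n\nabla\cdot v,\ n\nabla\cdot A(n\nabla v)\big)\qquad\mbox{for }V=(q,v),
\end{align*}
as well as
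\[
a:=|n|^{m\theta},\qquad b:=\big(\xi,\,a(u-\xi)\big),\qquad\sigma:=\sqrt a\,|\xi|.
\]
The reformulated system is
\begin{equation}\label{ref_sys}
\pa_tU=\mf(U,f):=\ml_UU+\big(0,nG(U,f)\big),\qquad\pa_tf+b\cdot\nabla_zf=3af.
\end{equation}

\begin{lemma}\label{lem_equiv}
Let $(f,\rho,u)$ satisfy \textup{(i)--(iii)} of Definition \ref{def_sol}. Then \textup{(iv)} and \textup{(v)} hold if and only if \eqref{ref_sys} holds.
\end{lemma}
\begin{proof}
The kinetic equations coincide. The function $n$ is $\mc^1$ in $(x,t)$, and so is $\rho=n^\theta$, since $\theta\ge1$. Thus the product rule applies in \eqref{main_sys}, and the equations can be read almost everywhere. The definition of $G$ gives
\[
\nabla\cdot\big(\rho^\delta S(\nabla u)\big)-\nabla\rho^\gamma-\rho^m\intr(u-\xi)f\,d\xi=\rho\,n\big(\nabla\cdot A(n\nabla u)+G\big).
\]
Multiplying the equations for $n$ and $u$ in \eqref{ref_sys} by $\theta n^{\theta-1}$ and $\rho$ therefore yields (iv), and setting $n=0$ yields (v). Conversely, we can divide by these factors where $n>0$. Where $n=0$ and $0<t<T$, the nonnegative function $n$ has a minimum, so $\pa_tn=0$ and $\nabla n=0$; the equation for $u$ there is (v).
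\end{proof}

\subsection{Estimates on the fluid variables $(n,u)$}
The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ give the product estimates
\begin{equation}\label{prod}
\|gh\|_0\ls\|g\|_1\|h\|_1,\qquad\|gh\|_k\ls\|g\|_{\max\{k,2\}}\|h\|_k\quad(0\le k\le3).
\end{equation}
For $\phi\in\R+H^3$ and $|\kappa|\le k\le3$, they also give
\begin{equation}\label{comm}
\|\pa^\kappa(\phi g)-\phi\,\pa^\kappa g\|_0\ls\|\nabla\phi\|_2\|g\|_{k-1}.
\end{equation}
Indeed, the terms with one, two, or three derivatives on $\phi$ are estimated in $L^\infty\times L^2$, $L^4\times L^4$, and $L^2\times L^\infty$, respectively.

\begin{lemma}\label{lem_U}
Let $\|U\|_3\le R$ and $k\in\{1,3\}$. For all $V=(q,v)\in H^{k+1}$ and $K\in H^{k-1}$,
\[
2\big(\ml_UV+(0,nK),V\big)_k+\alpha\|n\nabla v\|_k^2\le C\big(\|V\|_k^2+\|K\|_{k-1}^2\big).
\]
\end{lemma}
\begin{proof}
Let $\phi$ be $n$ or a component of $u$. We claim that
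\begin{equation}\label{skew}
\big|(\phi\,\pa_jg,h)_k+(g,\phi\,\pa_jh)_k\big|\ls\|g\|_k\|h\|_k\qquad\mbox{for }g\in H^k,\ h\in H^{k+1}.
\end{equation}
By density we may assume $g\in H^{k+1}$. By \eqref{comm}, up to an error $C\|g\|_k\|h\|_k$, the expression inside the absolute value equals
\[
\sum_{|\kappa|\le k}\intr\phi\,\pa_j(\pa^\kappa g\,\pa^\kappa h)\,dx=-\sum_{|\kappa|\le k}\intr\pa_j\phi\,\pa^\kappa g\,\pa^\kappa h\,dx.
\]
Since $\nabla\phi$ is bounded, \eqref{skew} follows.

Now set $w:=n\nabla v$, $\psi:=(1-\Delta)^{-1}K$, and $M:=A(w)-\nabla\psi\in H^k$. Then $\|\psi\|_{k+1}\ls\|K\|_{k-1}$ and
\[
\ml_UV+(0,nK)=-u\cdot\nabla V+\big(-\theta^{-1}\tr w,\ n\psi\big)+\big(0,\ n\nabla\cdot M\big).
\]
By \eqref{skew}, we have $|(u\cdot\nabla V,V)_k|\ls\|V\|_k^2$ and $(n\nabla\cdot M,v)_k\le-(M,w)_k+C\|M\|_k\|v\|_k$. The middle term is bounded in $H^k$ by $C(\|w\|_k+\|\psi\|_k)$. As $(A(w),w)_k\ge\alpha\|w\|_k^2$, we obtain
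\[
\big(\ml_UV+(0,nK),V\big)_k\le-\alpha\|w\|_k^2+C\big(\|V\|_k+\|K\|_{k-1}\big)\big(\|V\|_k+\|w\|_k\big).
\]
Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem_G}
On the set where $\|U\|_3\le R$ and $\|f\|_{H^{2,p}_\nu}\le R$, we have
\[
\|G(U,f)\|_2\le C,\qquad\|G(U_1,f_1)-G(U_2,f_2)\|_0\ls\|U_1-U_2\|_1+\|f_1-f_2\|_{L^{2,0}_\nu}.
\]
\end{lemma}
\begin{proof}
Let $Y:=\big(U,\nabla U,\intr f\,d\xi,\intr\xi f\,d\xi\big)$. The Cauchy--Schwarz inequality in $\xi$ gives
\[
\|Y\|_{L^\infty}\ls\|Y\|_2\le C,\qquad\|Y_1-Y_2\|_0\ls\|U_1-U_2\|_1+\|f_1-f_2\|_{L^{2,0}_\nu}.
\]
By \eqref{exps2}, both exponents of $|n|$ in $G$ are at least $2$. Hence $G=\Gamma(Y)$ for a $\mc^2$ function $\Gamma$ with $\Gamma(0)=0$. Pointwise, we therefore have
\[
|G|\ls|Y|,\quad|\nabla G|\ls|\nabla Y|,\quad|\nabla^2G|\ls|\nabla^2Y|+|\nabla Y|^2,\quad|\Gamma(Y_1)-\Gamma(Y_2)|\ls|Y_1-Y_2|.
\]
Both claims follow, since $\nabla Y$ is bounded in $H^1\subset L^4$.
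\end{proof}

\subsection{Estimates on the particle distribution $f$}
We first recall the energy identity for transport equations, in a form which also gives continuity in time. The argument is that of \cite{DL89}.

\begin{lemma}\label{lem_tr}
Let $\nu\in\mc^1(\R^d)$ be positive, and let $B\in L^\infty(0,T;W^{1,\infty}_{\rm loc}(\R^d))$ be a vector field with $B/(1+|z|)$ bounded. Let $h:[0,T]\to L^2(\nu\,dz)$ be weakly continuous, and suppose that
\[
\pa_th+B\cdot\nabla_zh=r\in L^2(0,T;L^2_{\rm loc}),\qquad e:=h^2\,\nabla_z\cdot(\nu B)+2\nu hr\in L^1(\R^d\times(0,T)).
\]
Then $h\in\mc([0,T];L^2(\nu\,dz))$, and for every $t\in[0,T]$,
\[
\int\nu h(t)^2\,dz=\int\nu h(0)^2\,dz+\int_0^t\!\!\int e\,dzds.
\]
\end{lemma}
\begin{proof}
Let a subscript $\varepsilon$ denote mollification in $z$. Friedrichs' lemma \cite[Lemma II.1]{DL89} states that, for $B\in L^1(0,T;W^{1,\infty}_{\rm loc})$ and $h\in L^\infty(0,T;L^2_{\rm loc})$,
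\[
B\cdot\nabla_zh_\varepsilon-(B\cdot\nabla_zh)_\varepsilon\to0\quad\mbox{in }L^1(0,T;L^2_{\rm loc}).
\]
Multiply the mollified equation by $2\chi\nu h_\varepsilon$, where $\chi\in\mc_c^\infty(\R^d)$, integrate by parts, and let $\varepsilon\to0$. For every $t$ this gives
\[
\int\chi\nu\big(h(t)^2-h(0)^2\big)\,dz=\int_0^t\!\!\int\big(\chi e+\nu h^2B\cdot\nabla_z\chi\big)\,dzds.
\]
Take $\chi=\chi_0(z/L)$, with $\chi_0=1$ near the origin, and let $L\to\infty$. Then $B\cdot\nabla_z\chi$ stays bounded and tends to $0$ pointwise, so the identity follows by dominated convergence. Finally, a weakly continuous curve in a Hilbert space is continuous if its norm is.
\end{proof}

If $f$ solves the kinetic equation in \eqref{ref_sys} and $|\kappa|\le2$, then $h=\pa_z^\kappa f$ solves $\pa_th+b\cdot\nabla_zh=r_\kappa$, where
\[
r_\kappa:=3\pa_z^\kappa(af)-\sum_{0\ne\lambda\le\kappa}\binom\kappa\lambda\pa_z^\lambda b\cdot\nabla_z\pa_z^{\kappa-\lambda}f.
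\]
We estimate the corresponding density $e_\kappa:=h^2\,\nabla_z\cdot(\nu_pb)+2\nu_phr_\kappa$ from both sides.

\begin{lemma}\label{lem_f}
Let $\|U\|_3\le R$, $f\in H^{2,p}_\nu$, $|\kappa|\le2$, and $h=\pa_z^\kappa f$. Then
\begin{gather}
\big|\nabla_z\cdot(\nu_\ell b)+2\sigma^2\nu_\ell\big|\ls(1+\sigma)\nu_\ell\qquad\mbox{for }\ell\in\{0,p\},\label{div_b}\\
\int_{\R^6}\big|e_\kappa+2\nu_p\sigma^2h^2\big|\,dz\le\|\sigma h\|_{L^{2,p}_\nu}^2+C\|f\|_{H^{2,p}_\nu}^2.\label{est_e}
\end{gather}
\end{lemma}
\begin{proof}
The functions $U$ and $\nabla U$ are bounded, and $|b|\ls1+|z|$. So \eqref{div_b} follows from
\[
\frac{\nabla_z\cdot(\nu_\ell b)}{\nu_\ell}=-3a+\frac{\ell\,b\cdot z}{1+|z|^2}+2a\,u\cdot\xi-2\sigma^2.
\]
Since $m\theta\ge4$, we have $|n|^{m\theta-2}\ls\sqrt a$. Hence $a+|\nabla a|\ls\sqrt a$ and $|\nabla^2a|\ls\sqrt a\,(1+|\nabla^2U|)$, and so
\[
|\nabla_zb|\ls1+\sigma,\qquad|\nabla_z^2b|\ls(1+\sigma)(1+|\nabla^2U|).
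\]
It follows that
\begin{equation}\label{est_r}
|r_\kappa|\ls(1+\sigma)\Phi,\qquad\Phi:=|\nabla_z^2f|+(1+|\nabla^2U|)(|f|+|\nabla_zf|).
\end{equation}
With \eqref{div_b} and $|h|\le\Phi$, this gives
\[
\big|e_\kappa+2\nu_p\sigma^2h^2\big|\le C\nu_p(1+\sigma)|h|\Phi\le\nu_p\sigma^2h^2+C\nu_p\Phi^2.
\]
For $g=g(x)$ and $\varphi=\varphi(z)$, apply the first inequality in \eqref{prod} to $g$ and $\sqrt{\nu_p}\,\varphi$ at fixed $\xi$, square it, and integrate in $\xi$. As $|\nabla\sqrt{\nu_p}|\ls\sqrt{\nu_p}$, we get
\begin{equation}\label{wprod}
\|g\varphi\|_{L^{2,p}_\nu}\ls\|g\|_1\|\varphi\|_{H^{1,p}_\nu}.
\end{equation}
Taking $g=\nabla^2U$ shows that $\|\Phi\|_{L^{2,p}_\nu}\ls\|f\|_{H^{2,p}_\nu}$, which proves \eqref{est_e}.
\end{proof}

%
%
\section{Local well-posedness of regular solutions}\label{sec:ext}

\subsection{Construction of approximate solutions}
Let $P_N$ be the Fourier projection onto frequencies of size at most $N$. Choose $f_0^N\in\mc_c^\infty(\R^6)$ converging to $f_0$ in $H^{2,p}_\nu$, with $\|f_0^N\|_{H^{2,p}_\nu}^2\le\|f_0\|_{H^{2,p}_\nu}^2+1$, and nonnegative if $f_0$ is. Consider
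\begin{equation}\label{app_sys}
\begin{aligned}
&\pa_tU^N(t)=P_N\mf\big(U^N(t),f^N(t-\tfrac1N)\big),&&U^N(0)=P_NU_0,\\
&\pa_tf^N+b^N\cdot\nabla_zf^N=3a^Nf^N,&&f^N(t)=f_0^N\quad\mbox{for }t\le0,
\end{aligned}
\end{equation}
where $a^N$, $b^N$, $\sigma^N$, and $w^N:=n^N\nabla u^N$ are formed from $U^N$.

We solve \eqref{app_sys} on consecutive intervals of length $1/N$. On each of them the delayed term is already known. The first line is then an ordinary differential equation in $P_NL^2$, a space on which all Sobolev norms are equivalent. By \eqref{prod} and Lemma \ref{lem_G}, its right-hand side is continuous in $t$ and Lipschitz in $U^N$ on bounded sets. Once $U^N$ is known, the second line is solved by characteristics. The field $b^N$ grows at most linearly, and $a^N$, $b^N$ are $\mc^4$ in $z$ because $m\theta\ge4$. Thus $f^N$ is $\mc^4$ and compactly supported in $z$, and these derivatives are continuous in $t$. The construction continues as long as $\|U^N\|_3$ stays bounded.

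Set $R^2:=\|U_0\|_3^2+\|f_0\|_{H^{2,p}_\nu}^2+3$ and
\[
\mathcal E^N:=\|U^N\|_3^2+\|f^N\|_{H^{2,p}_\nu}^2,\qquad\mathcal D^N:=\alpha\|w^N\|_3^2+\sum_{|\kappa|\le2}\|\sigma^N\pa_z^\kappa f^N\|_{L^{2,p}_\nu}^2.
\]
Since $(P_N\mf,U^N)_3=(\mf,U^N)_3$, we have
\[
\frac d{dt}\mathcal E^N=2(\mf,U^N)_3+\sum_{|\kappa|\le2}\int_{\R^6}e_\kappa^N\,dz.
\]
As long as $\mathcal E^N\le R^2$ on $[0,t]$, Lemma \ref{lem_U} with $k=3$, $V=U^N$, $K=G$, together with Lemma \ref{lem_G} and \eqref{est_e}, gives
\[
\frac d{dt}\mathcal E^N+\mathcal D^N\le C_*,
\]
with $C_*>0$ independent of $N$. Put $T^*:=1/C_*$. Since $\mathcal E^N(0)\le R^2-2$, the value $R^2$ cannot be reached on $[0,T^*]$. So the solution exists on that interval, and
\begin{equation}\label{unif}
\mathcal E^N(t)+\int_0^t\mathcal D^N\,ds\le R^2-1\qquad\mbox{for }0\le t\le T^*.
\end{equation}

\subsection{Passage to the limit}\label{sec:lim}
From now on we abbreviate $L^r(0,T^*;X)$ and $\mc([0,T^*];X)$ to $L^r_tX$ and $\mc_tX$.

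By \eqref{unif}, \eqref{prod}, and Lemma \ref{lem_G}, $U^N$ is bounded in $L^\infty_tH^3$, while $\mf(U^N,f^N(\cdot-1/N))$ and $\pa_tU^N$ are bounded in $L^\infty_tH^1$. By interpolation, $U^N$ is equicontinuous in time with values in $H^s$ for each $s<3$. Taking $s>5/2$, we see that $(U^N,\nabla U^N)$ is bounded and equicontinuous on $\R^3\times[0,T^*]$. Along a subsequence, therefore,
\[
(U^N,\nabla U^N)\to(U,\nabla U)\quad\mbox{locally uniformly},\qquad f^N\rightharpoonup f\quad\mbox{weakly-$*$ in }L^\infty_tH^{2,p}_\nu.
\]
The limit $U$ belongs to $\mc_tH^s$ for $s<3$, is weakly continuous in $H^3$, and satisfies $U(0)=U_0$. Shifting the test function shows that $f^N(\cdot-1/N)\rightharpoonup f$ as well. Since $w^N$ and $\sigma^N$ converge locally uniformly, \eqref{unif} also gives
\begin{equation}\label{diss}
w^N\rightharpoonup w:=n\nabla u\quad\mbox{in }L^2_tH^3,\qquad\sigma\,\pa_z^\kappa f\in L^2_tL^{2,p}_\nu\quad(|\kappa|\le2).
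\end{equation}

Every term of $\mf$ and of the kinetic equation is the product of a locally uniformly convergent factor and a factor converging weakly in $L^2_{\rm loc}$. Moreover, $P_N$ is self-adjoint and tends strongly to the identity on $L^2$. Hence $(U,f)$ solves \eqref{ref_sys} weakly, with initial data $(U_0,f_0)$. If $f_0\ge0$, then $f^N\ge0$, and so $f\ge0$.

Finally, $a$ and $au$ belong to $\mc_tW^{1,\infty}$, and multiplication by $\xi$ maps $H^{1,p}_\nu$ boundedly into $H^{1,p-2}_\nu$. Thus
\begin{equation}\label{op}
3a-b\cdot\nabla_z:H^{2,p}_\nu\to H^{1,p-2}_\nu\quad\mbox{is bounded and depends continuously on $t$ in operator norm.}
\end{equation}
In particular $\pa_tf\in L^\infty_tH^{1,p-2}_\nu$. So $f$ is weakly continuous in $H^{2,p}_\nu$, with $f(0)=f_0$.

\subsection{Proof of Theorem \ref{main_thm}}
By Lemma \ref{lem_equiv}, existence will follow once we check that $n\ge0$ and that $(f,n^\theta,u)$ satisfies (i)--(iii) of Definition \ref{def_sol}.

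\medskip
\noindent$\bullet$ (Step A: Regularity of $f$). Apply Lemma \ref{lem_tr} to $h=\pa_z^\kappa f$, $|\kappa|\le2$, with $\nu=\nu_p$ and $B=b$. The hypothesis on $r_\kappa$ follows from \eqref{est_r}, and the one on $e_\kappa$ from \eqref{est_e} and \eqref{diss}. We obtain $f\in\mc_tH^{2,p}_\nu$, and then $\pa_tf\in\mc_tH^{1,p-2}_\nu$ by \eqref{op}.

\medskip
\noindent$\bullet$ (Step B: Regularity of $n$ and $u$). The fluid equations read
\begin{equation}\label{fluid}
\pa_tn+u\cdot\nabla n=-\theta^{-1}\tr w,\qquad\pa_tu+u\cdot\nabla u=n\big(\nabla\cdot A(w)+G\big).
\end{equation}
For $|\kappa|=3$, \eqref{comm} and \eqref{diss} show that $(\pa_t+u\cdot\nabla)\pa^\kappa n$ and $n\pa^\kappa\nabla u$ belong to $L^2_tL^2$. So $n\nabla^4u\in L^2_tL^2$, and Lemma \ref{lem_tr} with $\nu=1$ and $B=u$ gives $n-n_\infty\in\mc_tH^3$.

For the time derivatives we argue as in \cite{LPZ19}. By \eqref{fluid} and Lemma \ref{lem_G}, $\pa_tn\in L^\infty_tH^2$ and $\pa_tu\in L^2_tH^2$. Hence
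\[
\pa_tw=\pa_tn\,\nabla u+n\nabla\pa_tu\in L^2_tH^1.
\]
A function in $L^2_tH^3$ whose time derivative is in $L^2_tH^1$ belongs to $\mc_tH^2$ \cite[Chapter 1, Theorem 3.1]{LM72}. Thus $w\in\mc_tH^2$. By Lemma \ref{lem_G}, $G\in\mc_tL^2\cap L^\infty_tH^2\subset\mc_tH^1$. Returning to \eqref{fluid}, we find $\pa_tn\in\mc_tH^2$ and $\pa_tu\in\mc_tH^1$.

In particular $n$ is $\mc^1$, and along the flow $X$ of $u$ we have
\[
n(X(t),t)=n(X(0),0)\exp\Big(-\theta^{-1}\int_0^t(\nabla\cdot u)(X(s),s)\,ds\Big)\ge0.
\]
This proves existence.

\medskip
\noindent$\bullet$ (Step C: Uniqueness). Let $(U_i,f_i)$, $i=1,2$, correspond to two regular solutions with the same data, and let $R$ bound their norms in $H^3\times H^{2,p}_\nu$. Both solve \eqref{ref_sys} by Lemma \ref{lem_equiv}, and $w_2=n_2\nabla u_2\in L^2_tH^3$ by (iii) and \eqref{comm}. Put $G_i:=G(U_i,f_i)$, $V=(q,v):=U_1-U_2$, $F:=f_1-f_2$, and $\mathcal H:=\|V\|_1^2+\|F\|_{L^{2,0}_\nu}^2$. Then
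\[
\pa_tV=\ml_{U_1}V+(0,n_1K)+Z,\qquad\pa_tF+b_1\cdot\nabla_zF=r,
\]
where
\begin{align*}
K&:=G_1-G_2+\nabla\cdot A(q\nabla u_2),\\
Z&:=-v\cdot\nabla U_2+q\big(-\theta^{-1}\nabla\cdot u_2,\ \nabla\cdot A(w_2)+G_2\big),\\
r&:=3a_1F+3(a_1-a_2)f_2-(b_1-b_2)\cdot\nabla_zf_2.
\end{align*}
By \eqref{prod} and Lemma \ref{lem_G}, $\|K\|_0^2\ls\mathcal H$ and $\|Z\|_1\ls(1+\|w_2\|_3)\|V\|_1$. Also,
\[
|r|\ls|F|+|V|(1+|\xi|)(|f_2|+|\nabla_zf_2|).
\]
Since $p\ge2$, we have $(1+|\xi|)^2\nu_0\le2\nu_p$, and \eqref{wprod} gives $\|r\|_{L^{2,0}_\nu}^2\ls\mathcal H$. By \eqref{div_b}, $|\nabla_z\cdot(\nu_0b_1)|\ls\nu_p$, so Lemma \ref{lem_tr} applies to $F$ with $\nu=\nu_0$; moreover $\nabla_z\cdot(\nu_0b_1)\le C\nu_0$. Using Lemma \ref{lem_U} with $k=1$ for $V$, we arrive at
\[
\frac d{dt}\mathcal H\le C(1+\|w_2\|_3)\mathcal H,\qquad\mathcal H(0)=0.
\]
Gr\"onwall's lemma gives $\mathcal H=0$. \qed

%
%
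\section{A remark on finite-time singularity formation}\label{sec:blow}

This section is independent of the preceding ones, and refers to the arXiv text of \cite{CJ}. Let $f\ge0$, $1<\gamma<5/3$, and $\omega:=3(\gamma-1)/2\in(0,1)$. Assume that the quantities
\begin{gather*}
I:=\frac12\int\rho|x|^2\,dx+\frac12\int f|x|^2\,dz,\qquad W:=\int\rho\,u\cdot x\,dx+\int f\,\xi\cdot x\,dz,\\
E_i:=\frac1{\gamma-1}\int\rho^\gamma\,dx,\qquad E:=E_i+\frac12\int\rho|u|^2\,dx+\frac12\int f|\xi|^2\,dz
\end{gather*}
are finite, and put $J(t):=I-(1+t)W+(1+t)^2E$. The argument for \cite[Theorem 1.2]{CJ} derives the bounds
\begin{equation}\label{three}
C_0\le E_iI^\omega,\qquad(1+t)^2E_i\le J\le C_3(1+t)^{2-2\omega},\qquad I\le I(0)+C_1t+E(0)t^2,
\end{equation}
with explicit constants, where $C_1\ge W(0)$. It combines them into
\begin{equation}\label{comb}
C_0(1+t)^{2\omega}\le C_3\big(I(0)+C_1t+E(0)t^2\big)^\omega,
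\end{equation}
and infers a finite life span when $C_0>C_3E(0)$. However, letting $t\to\infty$ in \eqref{comb} gives only $C_0\le C_3E(0)^\omega$. Restoring the exponent $\omega$ in the hypothesis does not help, for the following reason.

\begin{proposition}
If \eqref{three} holds at $t=0$ and $C_1\ge W(0)$, then \eqref{comb} holds for all $t\ge0$.
\end{proposition}
\begin{proof}
Evaluate $I,W,E,E_i,J$ at time $0$, and let $Q(t):=I+Wt+Et^2$, so that $J=Q(-1)$. The Cauchy--Schwarz inequality gives $W^2\le4I(E-E_i)$. Hence $Q\ge0$, $J\ge E_i$, and
\[
JQ(t)=\Big(I+\frac{t-1}2W-tE\Big)^2+(1+t)^2\Big(IE-\frac{W^2}4\Big)\ge(1+t)^2IE_i.
\]
Therefore $C_0(1+t)^{2\omega}\le E_i^{1-\omega}\big((1+t)^2IE_i\big)^\omega\le JQ(t)^\omega\le C_3Q(t)^\omega$.
\end{proof}

Thus the comparison \eqref{comb} cannot produce a contradiction. We neither prove nor disprove the blow-up statement itself.

\end{document}
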